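\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ls}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title[Asymptotic stability for the NLSE with a point interaction]{Asymptotic stability of standing waves for the NLSE with a point interaction in dimension two and three}
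\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the NLS equation with a power nonlinearity of order $p$ and an attractive point interaction in dimension $n=2,3$. For $p\geq1+2/n$ we prove that every standing wave of positive frequency of the defocusing equation is asymptotically stable, with no restriction on its size and no symmetry or spectral assumption. A nearby solution splits into a standing wave and a radiation decaying at the linear rate. The radiation is asymptotically free if $p>1+2/n$ and has a logarithmic phase correction if $p=1+2/n$. The same resolution holds for small solutions, for either sign of the nonlinearity. In dimension three we also prove asymptotic stability in the energy space for the defocusing equation in the whole range $1<p<2$, long range powers included.
\end{abstract}

\maketitle

\section{Introduction}
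The subject of this paper is the long time behavior of the solutions of
\begin{equation}\label{nls}
i\partial_t\psi=\HH_\al\psi+F(\psi),\qquad F(\psi)=\mu|\psi|^{p-1}\psi,\quad \mu=\pm1,
\end{equation}
where $\HH_\al$ is the Laplacian on $\RE^n$ with a point interaction at the origin (see Section 2). We assume throughout that
\[
n=2,\quad \al\in\RE,\quad p>1\qquad\text{or}\qquad n=3,\quad \al<0,\quad 1<p<2 .
\]
These are the cases in which $\HH_\al$ has an eigenvalue $-\om_\al<0$ and the energy is finite on the form domain $H^1_\al$. Well posedness is studied in \cite{CFN21,FGI,FOR}, and the standing waves $e^{i\om t}Q$ of the focusing equation in \cite{ABCT1,ABCT2,FGI}. In the defocusing case $\mu=1$, Fukaya, Osada and Rastrelli \cite{FOR} proved that for each $\om\in(0,\om_\al)$ there is exactly one nonzero profile $Q_\om$ up to a phase, and that it is positive, radial and orbitally stable in $H^1_\al$ (see also \cite{IR}). About the asymptotics of the solutions, the only result known to us is negative. Extending work of Murphy and Nakanishi \cite{MN}, Cacciapuoti, Finco and Noja \cite{CFN23} showed that no solution is asymptotic to a localized wave plus a nonzero free wave if $n=2$ and $p<2$, or $n=3$ and $p<4/3$. This leaves two questions: for which powers such a resolution does take place, and how the solutions behave when it does not.

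For regular potentials, convergence to small standing waves goes back to Soffer and Weinstein \cite{SW}. It holds in the energy space for $p\geq1+4/n$ \cite{GNT,Mi}. For localized data it was extended to $p>5/2$ in dimension two by Kirr and Zarnescu \cite{KZ}, and to $p>2$ in dimension three by Kirr and M{\i}zrak \cite{KM}. For the delta potential on the line see \cite{CM19,MMS}. Without a potential, the asymptotics of small solutions at the long range threshold $p=1+2/n$ is due to Hayashi and Naumkin \cite{HN}. Notice that in dimension three all the powers allowed in \eqref{nls} lie below the range of \cite{KM}. For them $F$ is not $C^2$, and the $L^{p+1}$ dispersive estimate is too weak to close an iteration.

Let $\rho=1+G^1$, where $G^1$ is the Green function of $-\Delta+1$. Thus $\rho$ is bounded away from the origin, and at the origin it has the singularity imposed by the interaction. The class of localized data of strong solutions is
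\[
\X=\{\psi\in H^1_\al\;|\;\HH_\al\psi+F(\psi)\in L^2,\ |x|^2\psi\in L^2\},
\]
with the distance
\[
d_\X(u,v)=\|u-v\|_{H^1_\al}+\|\HH_\al(u-v)+F(u)-F(v)\|_{2}+\||x|^2(u-v)\|_{2}.
\]
Our main results are the following two.

\begin{teo}\label{t:main}
Let $p\geq1+2/n$. Suppose that either
\begin{itemize}
\item[(a)] $\mu=1$ and $Q_*=Q_{\om_*}$, with any $\om_*\in(0,\om_\al)$; or
\item[(b)] $\mu=\pm1$ and $Q_*=0$.
\end{itemize}
For every $\ve>0$ there is $\delta>0$ with the following property. If $\psi(0)\in\X$ and $d_\X(\psi(0),Q_*)<\delta$, then the solution of \eqref{nls} exists for all $t\geq0$. There are a standing wave $e^{i\om_+t}Q_+$ with $\||Q_+|-Q_*\|_2\leq\ve$, possibly zero in case (b), and a phase $\theta(t)=\om_+t+o(1)$ such that
\begin{equation}\label{decay}
|\psi(t,x)-e^{i\theta(t)}Q_+(x)|\leq\ve\,\rho(x)\,(1+t)^{-n/2}.
\end{equation}
Moreover there is $\psi_+\in L^2$ such that, in $L^2(\RE^n)$ as $t\to+\infty$,
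\begin{equation}\label{free}
\psi(t)=e^{i\om_+t}Q_++e^{it\Delta}\psi_++o(1)
\end{equation}
if $p>1+2/n$, while for $p=1+2/n$
\begin{equation}\label{modified}
\psi(t)=e^{i\om_+t}Q_++\frac{1}{(2it)^{n/2}}\,e^{i\frac{|x|^2}{4t}-i\frac\mu2|\hat\psi_+(\frac x{2t})|^{2/n}\log t}\,\hat\psi_+\Big(\frac x{2t}\Big)+o(1).
\end{equation}
\end{teo}

\begin{teo}\label{t:energy}
Let $n=3$, $\mu=1$ and $1<p<2$. Let $Q_*=Q_{\om_*}$ with any $\om_*\in(0,\om_\al)$, or $Q_*=0$. If $\|\psi(0)-Q_*\|_{H^1_\al}$ is small enough, there are a real function $\theta(t)$ and $Q_+\in\{Q_\om\,|\,0<\om<\om_\al\}\cup\{0\}$ such that
\[
\lim_{t\to+\infty}\|\psi(t)-e^{i\theta(t)}Q_+\|_{L^2(|x|<R)}=0\qquad\text{for every }R>0 .
\]
\end{teo}

Some comments on the statements and on the method are in order.

Formula \eqref{free} is the decomposition that \cite{CFN23} excludes for low powers. By \eqref{modified} it already needs a correction at $p=1+2/n$. Theorem \ref{t:energy} shows that in dimension three a standing wave is still selected in the whole long range regime, including the range of \cite{CFN23}. The results are local around $Q_*$. They do not cover the zero frequency wave of \cite{FOR}, large focusing waves, or $p<2$ in the plane.

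For $n=2$, $\X$ is the operator domain with the weight $|x|^2$. For $n=3$ and $p\geq3/2$ the standing waves are not in the operator domain, and $\X$ is its nonlinear substitute. In all cases $\X$ contains $Q_*+\phi$ whenever $\phi\in H^2$, $\phi(0)=0$ and $|x|^2\phi\in L^2$.

The restriction $p<4/3$ in \cite{CFN23} comes from the failure of the $L^q$ bounds for the wave operators when $q\geq3$. Our long time analysis uses no such bounds. We commute the equation with the pseudo-conformal generator $K$, estimate the result by Kato smoothing, and recover the decay from an elliptic estimate at zero energy. Vector fields adapted to a potential were used in \cite{CGV}, in the absence of bound states. With a standing wave present, the linearized operator is not complex linear and its commutator with $K$ is of size $t^2$. The main device of the proof is to cancel this term, by replacing the multiplication by $i$ with a complex structure that commutes with the linearized flow. That the two differ by a localized operator is an idea going back to Buslaev and Perelman \cite{BP}. The sup norm is controlled along rays, in the spirit of \cite{HN}. In dimension two these estimates miss by a logarithm, which we recover from a damped differential equation for the integral of the radiation. Theorem \ref{t:energy} combines smoothing with a virial inequality, as Cuccagna and Maeda do on the line \cite{CM24}.

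Section 2 contains the preliminary material, including the spectral analysis of the linearized operator. Theorems \ref{t:main} and \ref{t:energy} are proved in Sections 3 and 4.

\section{Preliminaries}
In this section $p$ is any admissible power and $Q_*$ is as in (a) or (b). In case (b) we set $\om_*=\om_\al$.

\subsection{Notations}
The norm and the inner product of $L^2(\RE^n)$ are $\|\cdot\|$ and $\lan\cdot,\cdot\ran$, and $(u,v)=\Re\lan u,v\ran$. The Fourier transform $\hat f$ is unitary, $\lan x\ran=(1+|x|^2)^{1/2}$, and
\[
\Lambda=x\cdot\nabla+\tfrac n2,\qquad M=M_t=e^{i|x|^2/4t},\qquad D_tf(x)=(2it)^{-n/2}f(x/2t).
\]
We put $\ell=\log t$ if $n=2$ and $\ell=1$ if $n=3$. We fix
\[
\si=p-1,\quad \vt=\min(\si,2/n),\quad \kappa=\tfrac12\sqrt{\om_*},\quad \nu=\tfrac1{60}\vt\kappa,\qquad w=\rho^{\si/2}e^{-\nu|x|}.
\]
Since $\rho\in L^{p+1}_{loc}$, we have $w\rho\in L^2$ and $\|wu\|\ls\|u\|_{p+1}$. Moreover $\rho^{\si/2}\in L^s+L^\infty$ for some $s>2n$. The differential $F'(u)$ is a real linear map of $\CO$. It satisfies $F'(u)iu=iF(u)$ and, for $0<\gamma\leq\min(\si,1)$,
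\begin{equation}\label{holder}
|F'(u+v)-F'(u)|\ls(|u|+|v|)^{\si-\gamma}\min\big(|v|^\gamma,|u|^{\gamma-1}|v|\big).
\end{equation}

\subsection{Point interactions}
We write $\HH=\HH_\al$ and refer to \cite{AGHH} for the following facts. Let $G^\la$, $\Re\la\geq0$, be the Green function of $-\Delta+\la^2$, with $G^0=-\frac1{2\pi}\log|x|$ for $n=2$ and $G^0=\frac1{4\pi|x|}$ for $n=3$. With $\gamma_E$ Euler's constant, set
\[
\beta(\la)=\al+\frac{\gamma_E+\log(\la/2)}{2\pi}\quad(n=2),\qquad \beta(\la)=\al+\frac{\la}{4\pi}\quad(n=3).
\]
Then $\tilde G^\la:=G^\la+\beta(\la)-\al$ tends to $G^0$ as $\la\to0$. The space $H^1_\al\subset L^{p+1}$ consists of the functions $u=\phi+q(u)G^\la$ with $\phi\in H^1$, $q(u)\in\CO$, $\la>0$, and
\[
\lan u,(\HH+\la^2)u\ran=\|\nabla\phi\|^2+\la^2\|\phi\|^2+\beta(\la)|q(u)|^2 .
\]
We regard $\HH$ as a map from $H^1_\al$ to its dual $H^{-1}_\al$, and $q^*\in H^{-1}_\al$ is the functional $q$. The kernel of $(\HH+\la^2)^{-1}$ is
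\begin{equation}\label{krein}
G^\la(x-y)+\beta(\la)^{-1}G^\la(x)G^\la(y),
\end{equation}
and $(\HH+\la^2)^{-1}q^*=G^\la/\beta(\la)$. For $f\in L^2+wL^2$ the equation $\HH u=f$ means that
\begin{equation}\label{bc}
-\Delta u=f+q(u)\delta_0,\qquad \lim_{x\to0}\big(u-q(u)G^0\big)=\al\,q(u).
\end{equation}
We use it in this sense also for functions which belong to $H^1_\al$ only locally. The spectrum of $\HH$ consists of the absolutely continuous part $[0,\infty)$ and of the simple eigenvalue $-\om_\al$. We denote by $\Phi=cG^{\sqrt{\om_\al}}>0$ the normalized eigenfunction and by $\Pi$ the projection on it. Scaling the quadratic form and conjugating it with $M$, one finds
\begin{equation}\label{comm}
[\HH,\Lambda]=2\HH+c_nq^*q,\qquad M\HH M^{-1}=\HH+\frac it\Lambda+\frac{|x|^2}{4t^2},
\end{equation}
where $c_2=1/2\pi$ and $c_3=-\al$.

Let $\HH_d=\HH-i\Pi$ and $\A u=(wu,q(u))\in L^2\oplus\CO$. For $R\geq2$ let $w_R=c_R^{-1}|x|^{-1}\mathbf 1_{1\leq|x|\leq R}$, with $c_R=\sqrt{\log R}$ if $n=2$ and $c_R=1$ if $n=3$. On a time interval $[t_0,t_1]$ we measure source terms by
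\[
\|f\|_{\mathcal N_R}=\inf\big\{\|f_0\|_{L^1_tL^2}+\|f_1\|_{L^2_t(L^2\oplus\CO)}+\|f_2\|_{L^2_tL^2}\;\big|\;f=f_0+\A^*f_1+w_Rf_2\big\}.
\]

\begin{lem}\label{l:kato}
The operator $w(\HH_d-\zeta)^{-1}w$ is compact and norm continuous on $\Im\zeta\geq0$, and it vanishes as $\zeta\to\infty$. The solutions of $i\partial_tu=\HH_du+f$ satisfy, uniformly in $R,t_0,t_1$,
\begin{equation}\label{smooth}
\|u\|_{L^\infty_tL^2}+\|\A u\|_{L^2_t}\ls\|u(t_0)\|+\|f\|_{\mathcal N_R}.
\end{equation}
\end{lem}
\begin{proof}
The resolvents of $\HH_d$ and $\HH$ differ by a multiple of $\Pi$, and the first is regular at $-\om_\al$. So it is enough to consider \eqref{krein} away from the zero of $\beta$, where $|\beta|\gtrsim1$. For $n=3$ this kernel is $O(|x-y|^{-1}+|x|^{-1}|y|^{-1})$. For $n=2$ it equals
\[
g(x-y)-g(x)-g(y)+g(x)g(y)/\beta,\qquad g=G^\la+\beta .
\]
Here $g=-\frac1{2\pi}\log\min(|x|,|\la|^{-1})+O(1)$ for $|\la|\leq1$, while $|G^\la|\ls\rho$ for $|\la|\geq1$. Hence $|G^\la/\beta|\ls\rho$, the kernel has a limit as $\la\to0$, and for all $\la$ it is bounded by
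\begin{equation}\label{ker2}
C\rho(x-y)+C\rho(x)\rho(y)\log\big(2+\min(|x|,|y|)\big).
\end{equation}
In both dimensions, dominated convergence gives continuity in the Hilbert--Schmidt norm. As $\la\to\infty$ the rank one term vanishes, because $\beta\to\infty$. So does the free term, by Agmon's estimate and an approximation of $w$ by bounded functions of compact support.

The same bounds show that $\A(\HH_d-\zeta)^{-1}\A^*$ and $\A(\HH_d-\zeta)^{-1}w_R$ are uniformly bounded. Here one uses Hardy's inequality if $n=3$, and $\|w_R\|\ls1$ if $n=2$. The spectral density of $\HH$, multiplied on both sides by $w_R$, is uniformly bounded too. For $n=3$ this is again Hardy's inequality. For $n=2$ it holds because the generalized eigenfunctions $e^{ik\cdot x}+G^{-i|k|}(x)/\beta(-i|k|)$ are uniformly bounded on $|x|\geq1$. Now \eqref{smooth} follows from Plancherel's theorem in time and duality, as in \cite{Ka66}.
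\end{proof}

\subsection{Strong solutions and standing waves}
Every datum in $H^1_\al$ generates a unique maximal solution in $C_tH^1_\al\cap C^1_tH^{-1}_\al$. It conserves mass and energy, and it continues as long as it is bounded in $H^1_\al$; see \cite{FGI,FOR,OSY}. The local in time Strichartz estimates with space exponents $2$ and $p+1$ hold by \cite{CMY,DMSY}. They make the flow Lipschitz in $L^2$, locally in time, on solutions bounded in $H^1_\al$.

\begin{lem}\label{l:strong}
The maps $\psi\mapsto\psi/\rho\in L^\infty$ and $\psi\mapsto\Lambda\psi\in L^2$ are continuous on $\X$. If $\HH\psi(0)+F(\psi(0))\in L^2$, then $\psi\in C^1_tL^2$ and $w\partial_t\psi\in L^2_{t,loc}L^2$. If $\psi(0)\in\X$, then $\psi\in C_t\X$.
\end{lem}
\begin{proof}
The map $F$ is continuous from $H^1_\al$ to $L^s$ for some $s\in(n/2,2]$, and to $L^2(|x|>c)$ for all $c>0$. By \eqref{krein} and elliptic regularity, $\psi/\rho\in L^\infty$ and $\psi\in H^2(|x|>c)$ depend continuously on $\psi\in H^1_\al$ and $\HH\psi+F(\psi)\in L^2$. For $m$ vanishing on the unit ball with $|\nabla m|\leq1$, an integration by parts gives
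\begin{equation}\label{interp}
\|m\nabla\psi\|^2\ls\|m^2\psi\|\,\|\Delta\psi\|_{L^2(|x|>1)}+\|\psi\|^2 .
\end{equation}
This proves the first claim. The second is Kato's argument \cite{Ka87}. The Strichartz estimates for $\psi(t)-\psi(0)$ give $\|\psi(\tau)-\psi(0)\|\ls\tau$. Those for $\psi(t+\tau)-\psi(t)$ then bound $\partial_t\psi$ in the Strichartz norms, and the differentiated equation gives $\partial_t\psi\in C_tL^2$. Finally $|\frac d{dt}\|m^2\psi\|^2|\ls\|m^2\psi\|\|m\nabla\psi\|$. With $m=\min((|x|-1)_+,j)$ and $j\to\infty$, \eqref{interp} and Gronwall's lemma give the last claim.
\end{proof}

Let $\mathcal E$ be the space of radial functions with norm $\|\rho^{-1}e^{\kappa|x|}f\|_\infty$. Set $z_*=\om_*$ in case (a) and $z_*=0$ in case (b). Let $Z\subset\CO$ be a small rotation invariant neighborhood of $\{|z|=z_*\}$.

\begin{lem}\label{l:waves}
There are maps $Q[\cdot]\in C^{1,\vt}(Z;\mathcal E\cap H^1_\al)$ and $\om\in C^{0,\vt}(Z)\cap C^1(Z\setminus\{0\})$, with $Q[z_*]=Q_*$ and $\om(z_*)=\om_*$, such that
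\[
(\HH+\om(z))Q[z]+F(Q[z])=0,\qquad Q[e^{i\theta}z]=e^{i\theta}Q[z],\qquad\om(z)=\om(|z|).
\]
For $z>0$ one has $Q[z]>0$. With $E_j=\partial_{z_j}Q[z]$, $j=1,2$,
\begin{equation}\label{Qbounds}
|x||\nabla Q|\ls\lan x\ran|Q|,\qquad|\HH E_j|\ls\rho^pe^{-\kappa|x|},\qquad|x||\nabla E_j|\ls\lan x\ran\rho e^{-\kappa|x|}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{holder}, $F$ is $C^{1,\vt}$ from $\mathcal E$ to $\rho^pe^{-p\kappa|x|}L^\infty$. By \eqref{krein}, for $\om$ near $\om_*$ the operator $(\HH+\om_\al\Pi+\om)^{-1}$ maps the radial part of this space compactly into $\mathcal E$ and boundedly into $H^1_\al$. So the implicit function theorem applies in the real part of $\mathcal E$ whenever the linearized equation has trivial kernel.

In case (a), $Q_*\in\mathcal E$ by the elliptic regularity above and the maximum principle. Put
\[
W=Q_*^\si,\qquad L_-=\HH+\om_*+W,\qquad L_+=L_-+\si W .
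\]
The operator $\HH+W\geq\HH$ has at most one negative eigenvalue, so
\begin{equation}\label{gap}
L_-Q_*=0,\qquad L_-\geq\om_*\ \text{ on }Q_*^\perp,\qquad L_+>0 .
\end{equation}
Hence $\om\mapsto Q_\om$ is $C^{1,\vt}$, and we take $Q[z]=Q_{|z|}z/|z|$. Note that
\begin{equation}\label{slope}
(Q_*,\partial_\om Q_*)=-(Q_*,L_+^{-1}Q_*)<0 .
\end{equation}
In case (b) we solve $(\HH+\Omega)\phi+\tau F(\phi)=0$, $\lan\Phi,\phi\ran=1$, for $(\phi,\Omega)$ near $(\Phi,\om_\al)$ as $C^{1,\vt}$ functions of $\tau$. Then $Q[z]=z\phi(|z|^\si)$ and $\om(z)=\Omega(|z|^\si)$ have the stated regularity. The function $\phi$ is positive on a large ball by continuity, and outside it by the maximum principle. In both cases \eqref{Qbounds} follows from the equations for $Q$ and $E_j$, by Harnack's inequality and gradient estimates on balls of radius $\min(|x|/2,1)$.
\end{proof}

\subsection{The linearized operator}
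Define the real linear operators
\[
\V[z]=F'(Q[z]),\qquad\LL[z]=-i(\HH+\om(z)+\V[z]).
\]
A subscript $*$ means evaluation at $z_*$. We have $(iE_1,E_2)\neq0$, by \eqref{slope} in case (a) and because $E_1=\Phi$, $E_2=i\Phi$ at $z=0$. So we may define $P[z]$ as the projection on the real span of $E_1,E_2$ along $\{u\,|\,(iu,E_1)=(iu,E_2)=0\}$. It is $\vt$-H\"older in $z$, and $P[0]=\Pi$. From $\LL E_j=(\partial_j\om)iQ$ and $\LL iQ=0$ we get $P\LL=\LL P$ and $\LL^2P=0$. Moreover
\begin{equation}\label{coerc}
((\HH+\om+\V)u,u)\gtrsim\|u\|_{H^1_\al}^2\qquad\text{if }Pu=0 .
\end{equation}
At $z_*$ this is clear in case (b), and it follows from \eqref{gap} and \eqref{slope} in case (a). It extends to $Z$ by continuity and gauge invariance.

In case (a), the complexification of $\partial_tu=\LL_*u$ in the variables $(u,\bar u)$ has the solution $e^{-i\zeta t}(f,g)$ exactly when
\begin{equation}\label{system}
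(L_--\zeta)f=(L_-+\zeta)g=-\tfrac\si2W(f+g).
\end{equation}
The condition $P_*u=0$ becomes
\begin{equation}\label{orth}
\lan Q_*,f+g\ran=\lan\partial_\om Q_*,f-g\ran=0 .
\end{equation}
By the symmetry $(f,g,\zeta)\mapsto(\bar g,\bar f,-\bar\zeta)$ it suffices to consider $\Re\zeta\geq0$. The next lemma excludes unstable and internal modes, threshold resonances and embedded eigenvalues. Its last step is a positivity argument, related to the one used on the line in \cite{CGP}.

\begin{lem}\label{l:spec}
In case (a), let $\Re\zeta\geq0$ and $\Im\zeta\geq0$. Let $(f,g)$ satisfy \eqref{system} and \eqref{orth}, with $g\in H^1_\al$. Assume that $f\in H^1_\al$ if $\zeta\notin[\om_*,\infty)$, that $f\in L^2+\lan x\ran^{2-n}L^\infty$ if $\zeta=\om_*$, and that $f$ satisfies the outgoing radiation condition if $\zeta>\om_*$. Then $f=g=0$.
\end{lem}
\begin{proof}
Let first $\zeta\notin(\om_*,\infty)$. Then
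\begin{equation}\label{quad}
\lan f,(L_--\zeta)f\ran+\lan g,(L_-+\zeta)g\ran+\frac\si2\int W|f+g|^2=0 .
\end{equation}
If $\Im\zeta>0$, the imaginary part gives $\|f\|=\|g\|$, and then $L_-\geq0$ gives $f+g=0$. Suppose $0\leq\zeta\leq\om_*$. The components of $f$ and $g$ along $Q_*$ are opposite, so their contributions to \eqref{quad} cancel. The orthogonal components give nonnegative terms by \eqref{gap}, so again $f+g=0$. For $\zeta=\om_*$ this step is justified with cutoffs $\chi_j\to1$ such that $\|f\nabla\chi_j\|\to0$, taken logarithmic if $n=2$. Once $f+g=0$, \eqref{system} gives $\zeta f=L_-f=0$. Then $f=0$ by \eqref{gap}, \eqref{slope} and \eqref{orth}.

Now let $\zeta>\om_*$. Take the component along a spherical harmonic of degree $j$, and regard $f,g$ as functions of $s=|x|$. The flux $s^{n-1}\Im(\bar ff'+\bar gg')$ is zero, as one sees by testing \eqref{system} with cutoffs of $f$ and $g$. Since $f$ is outgoing, its amplitude at infinity vanishes. The system for $s^{(n-1)/2}(f,g)$ is an integrable perturbation of one with constant coefficients and distinct exponents $\pm i\sqrt{\zeta-\om_*}$, $\pm\sqrt{\zeta+\om_*}$. By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, if our solution is not zero then, up to a constant factor, it is real and
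\[
s^{(n-1)/2}e^{\sqrt{\zeta+\om_*}\,s}\,(f,f',g,g')\longrightarrow\big(0,0,1,-\sqrt{\zeta+\om_*}\big).
\]
So $u_\pm=g\pm f$ are positive and decreasing for large $s$. With $W_+=pW$ and $W_-=W$ they solve
\[
s^{1-n}(s^{n-1}u_\pm')'=\Big(\om_*+W_\pm+\frac{j(j+n-2)}{s^2}\Big)u_\pm+\zeta u_\mp .
\]
All coefficients are positive. Integrating towards the origin, we find that $u_\pm$ are positive and decreasing on all of $(0,\infty)$. For $j=0$ this contradicts $\lan Q_*,u_+\ran=0$. For $j\geq1$ it contradicts $u_+(0)=0$, which holds by \eqref{bc}.
\end{proof}

\begin{prop}\label{p:smooth}
There is $\delta_1>0$ with the following property. Let $|\dot\theta-\om_*|\leq\delta_1$, and let $B(t)$ be real linear operators on $L^2$ of norm at most $\delta_1$. If $u\in C_tL^2$, $wu\in L^2_tL^2$ and
\[
i\partial_tu=\big(\HH+\V[e^{i\theta}z_*]-iP[e^{i\theta}z_*]+wBw\big)u+f,
\]
then \eqref{smooth} holds.
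\end{prop}
\begin{proof}
Let $\mathbf H_0=\operatorname{diag}(\HH_d+\om_*,-\HH_d^*-\om_*)$ and $\mathbf G(\zeta)=w(\mathbf H_0-\zeta)^{-1}w$. The complexification of $\LL_*-P_*$ is $-i(\mathbf H_0+w\mathbf Bw)$, where $\mathbf B$ is bounded, and $\mathbf B=0$ in case (b).

We claim that $1+\mathbf B\mathbf G(\zeta)$ is injective for $\Im\zeta\geq0$. If $\varphi$ is in its kernel, then $(\mathbf H_0-\zeta)^{-1}w\varphi$ is a generalized eigenfunction of $\LL_*-P_*$ with eigenvalue $-i\zeta$. On the range of $P_*$ this operator has the single eigenvalue $-1\neq-i\zeta$. So the eigenfunction satisfies \eqref{orth}, and therefore \eqref{system}. By \eqref{krein} and \eqref{ker2} it behaves at infinity as required in Lemma \ref{l:spec}, and the claim follows. By Lemma \ref{l:kato} and the Fredholm alternative, $(1+\mathbf G(\zeta)\mathbf B)^{-1}$ is bounded and analytic in the upper half plane. Thus, if $\mathcal G$ is the Fourier multiplier in time with symbol $\mathbf G$, then $1+\mathcal G\mathbf B$ has a bounded causal inverse on $L^2_tL^2$.

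We treat the variable phase as in \cite{Be}. Let $\Gamma(t)=\operatorname{diag}(e^{i\gamma},e^{-i\gamma})$ with $\gamma=\theta-\om_*t$. By Duhamel's formula, $y=w(e^{-i\theta}u,e^{i\theta}\bar u)$ satisfies
\[
y+\Gamma^{-1}\mathcal G\Gamma\,(\mathbf B+O(\delta_1))\,y=y_0,
\]
where $\|y_0\|_{L^2_tL^2}$ is bounded by the right side of \eqref{smooth}. The symbol $\mathbf G$ is diagonal, continuous and vanishing at infinity. So $\mathcal G$ is a norm limit of convolutions with diagonal Schwartz kernels. Conjugation with $\Gamma$ changes each of these by $O(\|\dot\gamma\|_\infty)$. Hence $\|\Gamma^{-1}\mathcal G\Gamma-\mathcal G\|\to0$ as $\delta_1\to0$, and a Neumann series bounds $y$. A second application of Lemma \ref{l:kato} gives \eqref{smooth}.
\end{proof}

Next we construct the complex structure that commutes with $\LL$.

\begin{lem}\label{l:J}
For $z\in Z$ there is a real linear operator $\JJ[z]=i+S[z]$, bounded on $H^{\pm1}_\al$, which commutes with $\LL$ and $P$ and satisfies $\JJ P=0$ and $\JJ^2=P-1$. In particular
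\begin{equation}\label{Sid}
[\LL,S]=i\V i+\V,\qquad iS+Si+S^2=P .
\end{equation}
One has $S[e^{i\theta}z]=e^{i\theta}S[z]e^{-i\theta}$. With $w_+=\rho^{\si/2}e^{2\nu|x|}$, the operator $w_+S[z]w_+$ is bounded on $L^2$ and norm continuous in $z$.
\end{lem}
\begin{proof}
For $\tau\in\RE$ let $R_\tau=(\tau-\LL)^{-1}(1-P)$. By \eqref{coerc}, the identity $(iu,u)=0$ and the Lax--Milgram lemma, $R_\tau:H^{-1}_\al\to H^1_\al$ is well defined and uniformly bounded. Hence $\LL$ is skew-adjoint and invertible on $\ker P\cap H^1_\al$, for the inner product \eqref{coerc}. We set
\[
\JJ=-\LL|\LL|^{-1}(1-P)=-\frac1\pi\int_0^\infty(R_\tau+R_{-\tau})\,d\tau ,
\]
and extend it to $H^{-1}_\al$ by commuting with $\LL$. The algebraic properties follow from the spectral theorem.

Let $\LL^0=-i(\HH+\om_\al\Pi+\om)$ and $R^0_\tau=(\tau-\LL^0)^{-1}$. The same integral with $R^0_\tau$ in place of $R_\tau$ gives $i$. Write $\LL-\LL^0=w_-Bw_-$, with $w_-=\rho^{\si/2}e^{-2\nu|x|}$ and $B$ bounded. The two resolvent identities give
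\[
R_\tau-R^0_\tau(1-P)=R^0_\tau w_-C_\tau w_-R^0_\tau,\qquad C_\tau=B(1-w_-Pw_-^{-1}+w_-R_\tau w_-B).
\]
The operators $C_\tau$ are uniformly bounded and continuous in $z$, and
\[
S=-iP-\frac1\pi\int_\RE R^0_\tau w_-C_\tau w_-R^0_\tau\,d\tau .
\]
Now use \eqref{krein} with $\la^2=\om-i\tau$, so that $\Re\la-2\nu\gtrsim|\la|$. Since $\rho^{\si/2}\in L^s+L^\infty$, the inequalities of H\"older and Young yield
\[
\|w_+R^0_\tau w_-\|+\|w_-R^0_\tau w_+\|\ls\lan\tau\ran^{-1+n/s}.
\]
The right side is square integrable because $s>2n$. This gives the bound, and the continuity follows by dominated convergence.
\end{proof}

Put $\mathcal T=\V_*+i\om_*S_*$, so that $\LL_*+\om_*\JJ_*=-i(\HH+\mathcal T)$. Our last preliminary result is an elliptic estimate for this operator at zero energy.

\begin{prop}\label{p:ell}
There is $\delta_2>0$ with the following property. Let $t\geq1/\delta_2$, and let $\xi\in H^1_\al$ solve $\HH\xi+f=g$, where $g\in L^2$ and $\|w^{-1}(f-\mathcal T\xi)\|\leq\delta_2\|w\xi\|$. Define
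\[
A=\|\A\xi\|,\qquad m=q(\xi)\delta_0-f,\qquad\xi_s=G^{1/\sqrt t}*m,\qquad\xi_r=\xi-\xi_s .
\]
Then $\xi_r\in H^2$, $-\Delta\xi_r=g+\xi_s/t$, and
\begin{equation}\label{ell}
A\ls\ell^{-1}|\xi_r(0)|+\|w(\xi_r-\xi_r(0))\|+\|P_*\xi\| .
\end{equation}
If $n=2$, one also has
\begin{equation}\label{ell2}
\Big|\xi_r(0)+\frac{\ell}{4\pi}\int m\Big|\ls A,\qquad|\xi_s+\xi_r(0)|\ls A\,(\rho+\log\lan x\ran).
\end{equation}
\end{prop}
\begin{proof}
The equation for $\xi_r$ follows from \eqref{bc}. With $\la=t^{-1/2}$, write
\[
\xi=c+\tilde G^\la*m+(\xi_r-\xi_r(0)),\qquad c=\xi_r(0)+(\al-\beta(\la))\int m .
\]
The boundary condition in \eqref{bc} reads $c=\al q(\xi)+\int\tilde G^\la f$. Since $\|w^{-1}f\|\ls A$, we get $|c|\ls A$, and \eqref{ell2} follows.

Suppose that \eqref{ell} fails. Then there is a sequence with $\delta_2\to0$ and $A=1$ along which the right side tends to zero. Along a subsequence $c$ and $q(\xi)$ converge, and $w^{-1}f$ converges weakly. The kernels $w(x)\tilde G^\la(x-y)w(y)$ converge in $L^2$, so $w\xi$ converges strongly. The limit $\xi=c+G^0*m$ satisfies
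\[
\|\A\xi\|=1,\qquad P_*\xi=0,\qquad(\HH+\mathcal T)\xi=0 .
\]
Moreover $c=0$ if $n=3$, and $\int m=0$ if $n=2$ by \eqref{ell2}. In both cases $\xi=O(|x|^{2-n})$ at infinity.

In case (b) we have $S_*=-i\Pi$, so $\mathcal T\xi=0$. Then $m=q\delta_0$ and $c=\al q$, which forces $\xi=0$. In case (a) we have $\LL_*\xi=-\om_*\JJ_*\xi$. By the weighted bound on $S_*$, the identities \eqref{Sid} extend to $\xi$. They give $S_*\xi\in H^1_\al$ and $\LL_*\JJ_*\xi=\om_*\xi$. Therefore
\[
u(\tau)=\cos(\om_*\tau)\,\xi-\sin(\om_*\tau)\,\JJ_*\xi=e^{-i\om_*\tau}\big(\xi-\tfrac i2S_*\xi\big)+e^{i\om_*\tau}\tfrac i2S_*\xi
\]
solves $\partial_\tau u=\LL_*u$ with $P_*u=0$. Lemma \ref{l:spec} with $\zeta=\om_*$ gives $\xi=0$. In both cases this contradicts $\|\A\xi\|=1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
In this section $\vt=2/n$. By a time translation we assign the datum at $t=t_0$. We choose first $t_0$ large, then $\ve$ small, and finally $\delta$ small. Implicit constants are independent of these parameters and of the time $T$ below. Until the final proof, $o(1)$ denotes a quantity that these choices make uniformly small. We use the rates
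\[
a=t^{-1}\ell^{-39/20},\quad k=\ell^{-4/3}\quad(n=2),\qquad\qquad a=t^{-3/2},\quad k=t^{-1/8}\quad(n=3).
\]
They satisfy $ta=o(1)k$, $ta^\vt\leq1$ and $\int_{t_0}^\infty k\,dt/t=o(1)$.

Since the $E_j$ are only H\"older continuous, we do not impose orthogonality conditions. Instead we let $z(t)\in Z$ be a maximal solution, given by Peano's theorem, of
\[
\dot z=i\om(z)z+DQ[z]^{-1}P[z]\big(\psi-Q[z]\big),\qquad z(t_0)=z_* .
\]
Write $Q=Q[z(t)]$ and $\om=\om(z(t))$, and put
\[
\theta=\int_{t_0}^t\om,\qquad b=e^{-i\theta}z,\qquad\eta=\psi-Q,\qquad r=P[z]\eta,\qquad\xi=M^{-1}\eta .
\]
Then $\partial_tQ=i\om Q+r$ and $|\dot b|\ls\|r\|$. Fix a smooth cutoff $\chi$ with $\chi=0$ on $|x|\leq1$ and $\chi=1$ on $|x|\geq2$. With $h=\chi F(\eta)$ and $N=F(\psi)-F(Q)-h$, we have
\begin{equation}\label{eta}
(i\partial_t-\HH)\eta=N+h-ir .
\end{equation}

Fix $T\geq t_0$ in the interval of existence. A tilde on $\om,\V,\LL,P,\JJ,S$ means evaluation at $e^{i\theta(t)}b(T)$. The pseudo-conformal generator is
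\[
K=t^2\partial_t+t\Lambda-\tfrac i4|x|^2=t^2M(\partial_t+t^{-1}\Lambda)M^{-1}.
\]
The main unknowns are
\begin{equation}\label{U}
U=K\eta+t^2\big(r+ih+\tilde\om\tilde S\eta\big)\qquad\text{and, for }n=2,\qquad I=\int\big(\eta-\tfrac i2\tilde S\eta\big)\,dx .
\end{equation}
By Lemma \ref{l:strong}, $U\in C_tL^2$ and $wU\in L^2_tL^2$. We assume that on $[t_0,T]$
\begin{equation}\label{boot}
\begin{gathered}
\|\eta/\rho\|_\infty\leq\ve,\qquad\|r\|\leq\ve a/t,\qquad\|U\|\leq\ve t^{1-n/4}k,\\
\|e^{t\Delta}\xi\|_\infty\leq\ve t^{-n/2},\qquad|I|\leq\ve\ell^{-19/20}\ \text{ if }n=2 .
\end{gathered}
\end{equation}
The three lemmas below improve these bounds.

By \eqref{boot}, $|b(t)-b(T)|\ls\ve a$. Let $\W=F'(\psi)-\chi F'(\eta)$, $\W_2=\W-\tilde\V$ and $N_2=N-\tilde\V\eta$. Using \eqref{holder} and $N=\int_0^1(F'(Q+s\eta)-\chi F'(s\eta))\eta\,ds$, we obtain
\begin{equation}\label{d}
|\W_2|\ls\rho^\si d,\qquad|N_2|\ls\rho^\si d\,|\eta|,\qquad d=\min\big(|\eta|/\rho+\ve a,\ e^{-\kappa|x|}\big)^\vt .
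\end{equation}
In particular $\rho^\si d\ls\ve^{\vt/2}w^2$. By \eqref{eta} and \eqref{comm}, the definition of $U$ is equivalent to
\begin{equation}\label{xi}
\HH\xi+f=g,\qquad f=M^{-1}(N+i\tilde\om\tilde S\eta),\qquad g=it^{-2}M^{-1}U .
\end{equation}
By \eqref{d}, Lemma \ref{l:J} and $|M-1|\leq|x|^2/t$, Proposition \ref{p:ell} applies to $e^{-i\theta}\xi$. We define $A,m,\xi_s,\xi_r$ from \eqref{xi} as in that proposition.

\begin{lem}\label{l:point}
On $[t_0,T]$ one has
\begin{gather}
A+\|e^{-\nu|x|}\Lambda\eta\|\ls\ve a,\qquad|\eta|\ls\ve\rho\min\big(t^{-n/2},a\lan x\ran^{1/100}\big),\label{p1}\\
\|\xi_r\|_\infty\ls\ve t^{-n/2},\qquad t^{1-n/4}\|\nabla^2\xi_r\|+\|\xi_r-e^{t\Delta}\xi\|_\infty\ls\ve t^{-n/2}k .\label{p2}
\end{gather}
If $n=2$, one also has
\begin{equation}\label{p3}
\begin{gathered}
I=4\pi it\,\xi_r(0)+O(\ve k),\qquad\|\nabla\xi_r\|_8\ls\ve t^{-11/8}\ell^{-1},\\
|\xi|\ls\ve a\ell\quad\text{on }1\leq|x|\leq\sqrt t .
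\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
By Young's inequality, $\|\xi_s\|_1\ls tA$ and $\|\xi_s\|\ls t^{1-n/4}A$. The Cauchy--Schwarz inequality in Fourier space gives
\begin{equation}\label{heat}
\|(e^{t\Delta}-1)u\|_\infty+\|(e^{it\Delta}-1)u\|_\infty\ls t^{1-n/4}\|\Delta u\| .
\end{equation}
From $-\Delta\xi_r=g+\xi_s/t$ we deduce
\begin{equation}\label{pre}
t^{1-n/4}\|\nabla^2\xi_r\|+\|\xi_r-e^{t\Delta}\xi\|_\infty\ls\ve t^{-n/2}k+t^{1-n/2}A .
\end{equation}
In \eqref{ell} we have $\|P_*e^{-i\theta}\xi\|\ls\|r\|+o(1)A$. For $n=3$ we thus get $A\ls\ve t^{-3/2}+o(1)A$.

For $n=2$ we have $\int M\xi_r=4\pi it\,(e^{it\Delta}\xi_r)(0)$, so that
\[
I=4\pi it\,\xi_r(0)+O(\ve k+tA),\qquad|\xi_r(0)|\ls\ve a\ell+A .
\]
The inequalities of Morrey and Gagliardo--Nirenberg give
\begin{equation}\label{gn}
|x|^{-3/4}|\xi_r(x)-\xi_r(0)|\ls\|\nabla\xi_r\|_8\ls\|\xi_r\|_\infty^{1/4}\|\nabla^2\xi_r\|^{3/4},
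\end{equation}
and by \eqref{pre} this is $O(t^{-3/8}(\ve/t+A))$. So \eqref{ell} yields $A\ls\ve a+o(1)A$ here too.

Hence $A\ls\ve a$ in both dimensions. This gives \eqref{p2} and the first two claims in \eqref{p3}. Since $|\xi_s|\ls A\ell\rho$, we have $|\eta|\ls\ve\rho t^{-n/2}$. For $n=2$, \eqref{ell2} and \eqref{gn} give in addition
\[
|\xi|\ls\ve a(\rho+\log\lan x\ran)+\ve t^{-11/8}\ell^{-1}|x|^{3/4}.
\]
This proves the last claim in \eqref{p3}, and $|\eta|\ls\ve\rho a\lan x\ran^{1/100}$ for $|x|\leq\ell^{200}$. For larger $|x|$ that bound follows from $|\eta|\ls\ve/t$.

It remains to bound $\Lambda\eta$. We have $|x||\nabla G^{1/\sqrt t}|\ls\rho$, and $\|\nabla G^{1/\sqrt t}*f\|_3\ls A$ by the Hardy--Littlewood--Sobolev inequality. Finally $\nabla\xi_r$ is $O(\ve a)$ in $L^8$ if $n=2$, and in $L^6$ if $n=3$.
\end{proof}

\begin{lem}\label{l:F}
One has $\Delta(\chi F(\xi))=h_1+h_2$, with $h_2$ supported in $1\leq|x|\leq\sqrt t$ and
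\begin{equation}\label{F1}
\|\nabla^2F(\xi_r)\|+\|h_1\|\ls\ve^{1+\vt}t^{-2-n/4}k,\qquad\||x|h_2\|\ls(\ve a)^{1+\vt}\ell^{3/2}.
\end{equation}
If $n=2$, then
\begin{equation}\label{F2}
\int h\,dx=\mu|\xi_r(0)|^\si I+O(\ve^2a).
\end{equation}
\end{lem}
\begin{proof}
For $R\geq1$ let $\Omega_R=\{R/2\leq|x|\leq4R\}$. We claim that
\begin{equation}\label{tail}
\|\nabla^2\xi_s\|_{L^2(\Omega_R)}+R^{n/4-1}\|\nabla\xi_s\|_{L^4(\Omega_R)}\ls\ve aR^{-n/2}.
\end{equation}
For the part of $m$ in $|x|<R/4$, use $|\nabla^jG^\la|\ls|x|^{2-n-j}$ for $j=1,2$. The rest of $m$ is $O(Ae^{-\nu R/8})$ in $L^1\cap L^2$, and for it one uses Plancherel's theorem and the Hardy--Littlewood--Sobolev inequality. This proves \eqref{tail}. The terms of $\Delta(\chi F(\xi))$ containing a derivative of $\chi$ are $O((\ve a)^{1+\vt})$ in $L^2$ by \eqref{p1}, and we put them in $h_2$.

Let $n=3$, so that $2/3\leq\si<1$. We use an inequality of Lions--Villani type \cite{LV}: for a cutoff $\varphi$,
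\begin{equation}\label{lv}
\|\varphi^2\nabla^2F(u)\|\ls\big\||u|^\si\big(\varphi^2|\nabla^2u|+|\varphi\nabla\varphi||\nabla u|\big)\big\| .
\end{equation}
To prove it, note that $|\nabla^2F(u)|\ls|u|^\si|\nabla^2u|+\sum_v|v|^{\si-1}|\nabla v|^2$, where $v$ runs over $\Re u$ and $\Im u$. Then apply the Cauchy--Schwarz inequality to the right side of
\[
(2\si-1)\int\varphi^4|v|^{2\si-2}|\nabla v|^4=-\int|v|^{2\si-2}v\,\operatorname{div}\big(\varphi^4|\nabla v|^2\nabla v\big).
\]
The computation is justified by replacing $|u|^2$ and $|v|^2$ with $|u|^2+\tau$ and $|v|^2+\tau$ and letting $\tau\downarrow0$. Now \eqref{lv} with $\varphi=1$ and \eqref{p2} bound $\nabla^2F(\xi_r)$. For $F(\xi)$ we apply \eqref{lv} on dyadic annuli, where $|\xi|^\si\ls\ve^\vt/t$. By Hardy's inequality, the contributions of $\xi_r$ have $\ell^2$ sum $O(\ve^\vt t^{-1}\|\nabla^2\xi_r\|)$, and they go in $h_1$. The contribution of $\xi_s$ is $O(\ve^{1+\vt}t^{-1}aR^{-3/2})$ by \eqref{tail}. It goes in $h_2$ where $|x|\leq\sqrt t$, and in $h_1$ elsewhere. This gives \eqref{F1}.

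Let $n=2$, so that $\si\geq1$. On $|x|\geq1$ we have
\[
|\nabla^2F(\xi)|\ls|\xi||\nabla^2\xi_r|+|\nabla\xi_r|^2+|\xi||\nabla^2\xi_s|+|\nabla\xi_s|^2 .
\]
Since $\|\nabla\xi_r\|_4^2\ls\|\xi_r\|_\infty\|\nabla^2\xi_r\|$, the first two terms go in $h_1$, and $\nabla^2F(\xi_r)$ is bounded in the same way. By \eqref{tail} and \eqref{p3}, the last two terms have norm $O(\ve^2a^2\ell/R)$ in $L^2(\Omega_R\cap\{|x|\leq\sqrt t\})$, and this part goes in $h_2$. On the rest of $\Omega_R$ their norm is $O(\ve^2a/(tR))$, and this part goes in $h_1$. Summing over dyadic $R$ gives \eqref{F1}.

We turn to \eqref{F2}. First, $\|\chi F(\xi)-F(\xi_r)\|_1\ls\ve t^{-1}\|\xi_s\|_1+\ve^2t^{-2}\ls\ve^2a$. Next write $\xi_r(\sqrt t\,y)=\ve t^{-1}(c+u(y))$ with $u(0)=0$. By Lemma \ref{l:point} and \eqref{gn},
\[
|c|\ls\ell^{-19/20},\qquad|c+u|\ls1,\qquad|y|^{-3/4}|u|+\|\nabla u\|_8+\|\nabla^2u\|\ls\ell^{-1}.
\]
Let $v=F(c+u)-F(c)$, and split $\int e^{i|y|^2/4}v\,dy$ by a smooth dyadic partition of unity. The piece near the origin is $O(\ell^{-39/20})$. After two integrations by parts, the piece in $\Omega_R$ is bounded by
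\[
R^{-2}\int_{\Omega_R}\big(|\nabla^2v|+R^{-1}|\nabla v|+R^{-2}|v|\big)\,dy\ls R^{-1/4}\ell^{-39/20}.
\]
Summing, we obtain $\int h=4\pi it\,F(\xi_r(0))+O(\ve^2a)$. Now \eqref{F2} follows from \eqref{p3}, because $|\xi_r(0)|k\ls\ve a$.
\end{proof}

\begin{lem}\label{l:improve}
The bounds \eqref{boot} hold on $[t_0,T]$ with $\ve/2$ in place of $\ve$.
\end{lem}
\begin{proof}
By Lemma \ref{l:strong}, all the quantities in \eqref{boot} are as small as we wish at $t=t_0$ when $\delta$ is small. The first bound is improved by \eqref{p1}, since $t_0$ is large.

\emph{The bound on $r$.} Let $y=e^{-i\theta}\tilde P\eta$. By \eqref{eta}, \eqref{d}, \eqref{p1} and the H\"older continuity of $P$ and $\om$,
\[
\dot y=(\LL[b(T)]-1)y+O\big((\ve a)^{1+\vt}\big),\qquad r=e^{i\theta}y+O\big((\ve a)^{1+\vt}\big).
\]
Since $\LL$ is nilpotent on the range of $P$, the homogeneous equation is exponentially damped. Hence
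\begin{equation}\label{r}
\|r\|+\|\tilde P\eta\|\ls(\ve a)^{1+\vt}\leq\ve^{1+\vt}a/t .
\end{equation}

\emph{The bound on $U$.} The identities below are understood after testing with compactly supported elements of $D(\HH)$, which form a core. By \eqref{comm},
\begin{align*}
(i\partial_t-\HH)K&=(K+2t)(i\partial_t-\HH)-c_nt\,q^*q,\\
(i\partial_t-\HH)t^2&=i(K+2t)-t^2M\HH M^{-1}.
\end{align*}
So the time derivatives of $r$ and $h$ cancel, and
\[
(i\partial_t-\HH)U=(K+2t)N-c_nt\,q^*q(\eta)-t^2M\HH M^{-1}(r+ih)+\tilde\om(i\partial_t-\HH)(t^2\tilde S\eta).
\]
The operator $K_0=K-nt/2$ obeys the chain rule $K_0F(u)=F'(u)K_0u$. With $\W_1=F'(\psi)-F'(Q)$ we therefore have
\[
K_0N=\W K_0\eta+\W_1K_0Q-t(x\cdot\nabla\chi)F(\eta).
\]
The leading part of $K_0Q$ is $t^2\om\,iQ$, and gauge invariance gives
\[
\W_1iQ=iN-\W i\eta=[i,\tilde\V]\eta+iN_2-\W_2i\eta .
\]
On the other hand, \eqref{Sid} and \eqref{eta} give
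\[
(i\partial_t-\HH)\tilde S\eta=\tilde\V\tilde S\eta-[i,\tilde\V]\eta+i(\om-\tilde\om)[i,\tilde S]\eta-i\tilde S(iN_2+ih+r).
\]
We express $K_0\eta$ through \eqref{U}. The linear terms of size $t^2$ cancel, and we arrive at
\begin{equation}\label{Ueq}
(i\partial_t-\HH-\W)U=it^2M(h_1+h_2)+t\mathcal S_1+t^2\mathcal S_2+t^2\mathcal S_3,
\end{equation}
where
\begin{align*}
\mathcal S_1={}&\big(2+\tfrac n2\big)N-\tfrac n2\W\eta-(x\cdot\nabla\chi)F(\eta)+\W_1\Big(x\cdot\nabla Q-\frac{i|x|^2}{4t}Q\Big)\\
&-c_nq^*q(\eta)+2i\tilde\om\tilde S\eta,\\
\mathcal S_2={}&\om(iN_2-\W_2i\eta),\\
\mathcal S_3={}&(\om-\tilde\om)\big([i,\tilde\V]+i\tilde\om[i,\tilde S]\big)\eta-\tilde\om\W_2\tilde S\eta-\W(r+ih)+\W_1r\\
&-M\HH M^{-1}r-i\tilde\om\tilde S(iN_2+ih+r).
\end{align*}
We add $i\tilde PU$ to both sides of \eqref{Ueq}. By \eqref{d}, Proposition \ref{p:smooth} applies on $[t_0,t_1]$ for any $t_1\leq T$, and we take $R=\sqrt{t_1}$. It remains to estimate the sources.

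By \eqref{holder} and \eqref{Qbounds}, the term with $\W_1$ in $\mathcal S_1$ is $O(w^2|\eta|)$. Hence $\mathcal S_1=\A^*O(\ve a)$. By \eqref{Qbounds}, \eqref{d}, \eqref{p1}, \eqref{r} and Lemma \ref{l:J}, we have $\|w^{-1}\mathcal S_3\|\ls(\ve a)^{1+\vt}$. Next,
\[
U=t^2(\tilde\LL+\tilde\om\tilde\JJ)\eta-it^2N_2+t\Lambda\eta-\tfrac i4|x|^2\eta .
\]
Since $\tilde P$ commutes with $\tilde\LL$ and $\tilde\JJ$, \eqref{r} and \eqref{p1} give $\|w^{-1}\tilde PU\|\ls t\ve a+t^2(\ve a)^{1+\vt}$. Finally
\[
|\mathcal S_2|\ls\rho^p\min\big((\ve a)^{1+\vt}\lan x\ran^{1/50},\ \ve e^{-60\nu|x|}\big).
\]
We put $h_2$, and the part of $\mathcal S_2$ in $1\leq|x|\leq\nu^{-1}\log t$, in the $w_R$ component of the source. The rest of $\mathcal S_2$ goes in the $\A^*$ component. Altogether, these two components have norm at time $t$ at most a constant times
\[
t\ve a+c_R\,t^2(\ve a)^{1+\vt}(\log t)^{1+n/2+1/50}.
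\]
The $L^2(t_0,t_1)$ norm of this function is $o(1)\ve t_1^{1-n/4}k(t_1)$. Indeed, for $n=3$ the function is $O(\ve t^{-1/2}\log^3t)$. For $n=2$ the total power of the logarithm in the second term is $\frac12-\frac{39}{10}+\frac{101}{50}<-\frac43$. By \eqref{F1}, we also have $\|t^2h_1\|_{L^1_tL^2}\ls\ve^{1+\vt}t_1^{1-n/4}k(t_1)$. Thus $\|U(t_1)\|=o(1)\ve t_1^{1-n/4}k(t_1)$.

\emph{The bound on $e^{t\Delta}\xi$.} By \eqref{U},
\begin{equation}\label{ray}
(\partial_t+t^{-1}\Lambda)\xi=-i\chi F(\xi)+M^{-1}\big(t^{-2}U-r-\tilde\om\tilde S\eta\big).
\end{equation}
Let $u=e^{t\Delta}\xi$. We have $(\partial_t+t^{-1}\Lambda)u=e^{t\Delta}(\partial_t+t^{-1}\Lambda-\Delta)\xi$ and $-\Delta\xi=g+m$. The heat operator maps $L^2$ and finite measures to $L^\infty$, with norms $O(t^{-n/4})$ and $O(t^{-n/2})$. Moreover $\|\chi F(\xi)-F(\xi_r)\|\ls t^{-1}(\|\xi_s\|+\ve t^{-n/2})$. It follows that, in $L^\infty$,
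\[
(\partial_t+t^{-1}\Lambda)u=-ie^{t\Delta}F(\xi_r)+O(\ve t^{-1-n/2}k)=-iF(u)+O(\ve t^{-1-n/2}k),
\]
where the last step uses \eqref{heat}, \eqref{F1} and \eqref{p2}. The term $-iF(u)$ does not change $|u|$. So for each $y$ the time derivative of $t^{n/2}|u(t,ty)|$ is $O(\ve k/t)$, and its integral is $o(1)\ve$.

\emph{The bound on $I$.} Let $n=2$. By \eqref{eta}, \eqref{bc} and the definition of $m$,
\[
\frac d{dt}\int\eta=iq(\eta)-i\int(N+h)-\int r=i\int m-\tilde\om\int\tilde S\eta-i\int h+O(\ve t^{-3/2}).
\]
Next we express $\partial_t\eta$ through \eqref{U}. By \eqref{boot}, \eqref{p1}, \eqref{Sid} and \eqref{r} we have, in $L^1$,
\[
\partial_t(\tilde S\eta)=\tilde\om\big([i,\tilde S]-\tilde S^2\big)\eta+O(\ve t^{-3/2})=2i\tilde\om\tilde S\eta+O(\ve t^{-3/2}).
\]
Hence $\dot I=i\int m-i\int h+O(\ve t^{-3/2})$. Inserting \eqref{ell2}, \eqref{p3} and \eqref{F2}, we obtain the damped equation
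\[
\dot I=-\frac{I}{t\ell}-i\mu|\xi_r(0)|^\si I+O\Big(\frac{\ve k}{t\ell}+\ve^2a\Big).
\]
The error is $o(1)\ve a$, because $\frac73>\frac{39}{20}$. Thus $\frac d{dt}(\ell|I|)\leq o(1)\ve t^{-1}\ell^{-19/20}$, which gives $|I|\leq o(1)\ve\ell^{-19/20}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
The quantities in \eqref{boot} are continuous in $(t,T)$, by Lemmas \ref{l:strong} and \ref{l:J}. So Lemma \ref{l:improve} shows that \eqref{boot} holds as long as $\psi$ and $z$ exist. Then $z$ stays in a compact subset of $Z$, and $\psi$ is bounded in $L^{p+1}$. By the conservation laws it is bounded in $H^1_\al$. Hence $\psi$ and $z$ are global.

By \eqref{r}, $b(t)$ has a limit $b_+$, and $|b(t)-b_+|\ls t(\ve a)^{1+\vt}\leq\ve a$. With \eqref{p1} this gives $|\psi-e^{i\theta}Q[b_+]|\ls\ve\rho t^{-n/2}$. Let $\om_+=\om(b_+)$. If $b_+\neq0$, then $\om$ is Lipschitz near $b_+$. Since $ta^{1+\vt}$ is integrable, $\theta-\om_+t$ converges, and we absorb the limit in $Q_+$. If $b_+=0$ the phase is irrelevant. After renaming $\ve$, this proves \eqref{decay}.

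Write $\eta=M_tD_tv$. Then $v(t)$ is bounded in $L^2$, and $|v(t,y)|\ls\rho(2ty)$ by \eqref{p1}. In particular
\begin{equation}\label{small}
\|v(t)\|^2_{L^2(|y|<\gamma)}\ls\gamma^n+t^{-n}\qquad\text{for all }\gamma>0 .
\end{equation}
For fixed $\gamma$ and large $t$, \eqref{ray} becomes
\[
i\partial_tv=(2t)^{-n\si/2}F(v)+O(t^{-1-n/4})\qquad\text{in }L^2(|y|>\gamma).
\]
If $\si>2/n$ the right side is integrable in time. Together with \eqref{small}, this shows that $v(t)$ has a limit $\hat\psi_+$ in $L^2(\RE^n)$. Since $e^{it\Delta}\psi_+=M_tD_t\hat\psi_++o(1)$, we get \eqref{free}.

If $\si=2/n$, let $\Theta(t)=\frac\mu2\int_{t_0}^t|v|^\si\,ds/s$. In the same way $e^{i\Theta}v$ has a limit $v_\infty$ in $L^2(\RE^n)$, with rate $t^{-n/4}$ on $|y|>\gamma$. Since $\si\leq1$, it follows that $|v|^\si-|v_\infty|^\si=O(t^{-1/2})$ in $L^n(|y|>\gamma)$. So $\Theta-\frac\mu2|v_\infty|^\si\log t$ converges locally in measure to a real function $\Theta_\infty$. This gives \eqref{modified} with $\hat\psi_+=e^{-i\Theta_\infty}v_\infty$.

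It remains to undo the time translation. With $s=1-t_0/t$,
\[
\big(D_{t-t_0}^{-1}M_{t-t_0}^{-1}\eta(t)\big)(y)=s^{n/2}e^{-ist_0|y|^2}v(t,sy)=e^{-it_0|y|^2}v(t,y)+o(1)\quad\text{in }L^2 .
\]
The last equality holds because $|v(t)|$ converges in $L^2$, $\|\xi_s\|\to0$, and $\|\nabla D_t^{-1}\xi_r\|\ls t^{1/4}$ by \eqref{p2}. So the translation only multiplies $\hat\psi_+$ by $e^{-it_0|y|^2}$ and $Q_+$ by a constant phase.
\end{proof}

\section{Proof of Theorem \ref{t:energy}}
Now $n=3$, $\mu=1$ and $0<\si<1$. Fix a small $\ve>0$. If the datum is close enough to $Q_*$, the solution is global and stays within $\ve$ of the orbit $\{e^{i\theta}Q_*\}$ in $H^1_\al$. This is the orbital stability proved in \cite{FOR}; for $Q_*=0$ it follows from the conservation laws.

By the implicit function theorem there is a $C^1$ function $z(t)$ such that $Q=Q[z]$ and $\eta=\psi-Q$ satisfy
\[
P[e^{i\theta}z_*]\eta=0,\qquad\|\eta\|_{H^1_\al}+\big||z|-z_*\big|\ls\ve .
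\]
Here $\theta=\arg z$ if $z_*>0$, and $\theta=\om_*t$ if $z_*=0$. Put
\[
r=\partial_tQ-i\om(z)Q,\qquad\mathcal F=F(\psi)-F(Q),\qquad\mathcal F_2=\mathcal F-\V[e^{i\theta}z_*]\eta .
\]
Then $r$ is in the range of $P[z]$, and
\begin{equation}\label{eta2}
i\partial_t\eta=\HH\eta+\mathcal F-ir,\qquad|\mathcal F_2|\ls(\ve^\si w^2+|\eta|^\si)|\eta| .
\end{equation}
We have $|\dot\theta-\om_*|\ls\ve+\|r\|$, and $\int\rho e^{-\kappa|x|}|\eta|^p\ls\|\eta\|_{p+1}^\si\|w\eta\|$ by H\"older's inequality. Differentiating the constraint, we obtain
\begin{equation}\label{r2}
\|r\|\ls\ve^\si\|w\eta\|,\qquad|\dot\theta-\om_*|\ls\ve .
\end{equation}

\begin{lem}\label{l:led}
If $\ve$ is small enough, then $\int_0^\infty\|w\eta\|^2dt\ls\ve^2$.
\end{lem}
\begin{proof}
The map $\psi\mapsto(\HH+2\om_\al)\psi+F(\psi)$ is continuous and strongly monotone, so it is a homeomorphism from $H^1_\al$ to $H^{-1}_\al$. Hence the data with $\HH\psi+F(\psi)\in L^2$ are dense. By the $L^2$ continuity of the flow and Fatou's lemma, it suffices to treat such data. For them Lemma \ref{l:strong} applies.

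Write $\eta=\phi+q(\eta)G_c$, where $G_c$ is $G^0$ smoothly cut off inside the unit ball. For large $R$ let
\[
m_R=\lan x/R\ran^{-1},\qquad\Psi=R^2\lan x/R\ran,\qquad\Lambda_R=\nabla\Psi\cdot\nabla+\tfrac12\Delta\Psi .
\]
Then $\nabla\Psi=m_Rx$, $\nabla^2\Psi\geq m_R^3$, $0<\Delta\Psi\leq3$ and $-\Delta^2\Psi=15R^{-2}m_R^7$. For $T>0$ set
\[
X^2=\int_0^T\|\A\eta\|^2dt,\qquad Y^2=\int_0^T\!\!\int\big(m_R^3|\nabla\phi|^2+R^{-2}m_R^7|\phi|^2\big)\,dx\,dt .
\]

We first prove the virial inequality
\begin{equation}\label{virial}
Y^2\ls R\ve^2+X^2 .
\end{equation}
Since $\min(|x|,1)\Delta\phi\in L^2$, we have $\Lambda_R\phi\in H^1$. Also, $\Lambda_RG_c-\frac12G_c$ is supported in the unit ball and bounded in $H^2$ uniformly in $R$. The function $(i\eta,\Lambda_R\eta)$ is $O(R\ve^2)$, and by \eqref{eta2} its derivative is $2(\HH\eta+\mathcal F-ir,\Lambda_R\eta)$. The quadratic form of $\HH$ gives
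\[
(\HH\eta,\Lambda_R\eta)=\int\Big(\nabla^2\Psi(\nabla\phi,\nabla\bar\phi)-\tfrac14\Delta^2\Psi\,|\phi|^2\Big)+O(\|\A\eta\|^2).
\]
Let $e=\int_0^1\Re\big(\bar\eta\,(F(Q+s\eta)-F(Q))\big)ds$. An integration by parts gives
\[
(\mathcal F,\Lambda_R\eta)=\int\Delta\Psi\,\big(\tfrac12\Re(\bar\eta\mathcal F)-e\big)-\big(\mathcal F-F'(Q)\eta,\nabla\Psi\cdot\nabla Q\big).
\]
By \eqref{holder},
\[
\tfrac12\Re(\bar\eta\mathcal F)-e=\big(\tfrac12-\tfrac1{p+1}\big)|\eta|^{p+1}+O(|Q|^\si|\eta|^2),\qquad|Q|\,|\mathcal F-F'(Q)\eta|\ls|Q|^\si|\eta|^2 .
\]
With \eqref{Qbounds} and \eqref{r2} this gives $(\mathcal F-ir,\Lambda_R\eta)\geq-C\|w\eta\|^2$. Integration in time proves \eqref{virial}.

Next we bound $X$ by smoothing. By Hardy's inequality, the integral of $|\nabla\phi|^2+|\phi|^2/|x|^2$ over $[0,T]\times\{|x|\leq2R\}$ is $O(Y^2)$. So there is $L\in[\sqrt R,R]$ such that the integral over $[0,T]\times\{L\leq|x|\leq2L\}$ is $O(Y^2/\log R)$. Let $\varphi=1-\chi(x/L)$, with $\chi$ the cutoff of Section 3. The function $u=\varphi\eta$ solves the equation of Proposition \ref{p:smooth} with $B=0$ and
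\[
f=[\Delta,\varphi]\eta-iP[e^{i\theta}z_*](1-\varphi)\eta+\varphi(\mathcal F_2-ir).
\]
By the choice of $L$, the first term has $\mathcal N_{2R}$ norm $O(Y/\sqrt{\log R})$. The second has norm $O(X/R)$. For the third we use \eqref{eta2}, \eqref{r2} and
\[
\|w^{-1}\varphi|\eta|^p\|\leq C_R\big(\|\phi\|_{H^1(|x|<2R)}+|q(\eta)|\big)^p,
\]
which bound its norm by $C_R\ve^\si(X+Y)$. Finally $\|w(1-\varphi)\eta\|_{L^2_tL^2}\ls Y/R$. Hence
\[
X\ls\ve+\big((\log R)^{-1/2}+C_R\ve^\si\big)(X+Y).
\]
We insert \eqref{virial}, fix $R$ large and then take $\ve$ small. This gives $X\ls\ve$ uniformly in $T$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:energy}}]
By \eqref{eta2}, the function $\|e^{-\nu\lan x\ran}\eta(t)\|^2$ is Lipschitz. It is integrable by Lemma \ref{l:led}, so it tends to zero. Moreover
\[
\frac12\frac d{dt}\|\eta\|^2=-\big((|\psi|^\si-|Q|^\si)\,iQ,\eta\big)-(r,\eta)=O(\|w\eta\|^2),
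\]
so $\|\eta(t)\|$ converges. Since the mass is conserved and $(Q,\eta)\to0$, also $\|Q[z(t)]\|$ converges. The map $|z|\mapsto\|Q[z]\|$ is strictly monotone near $z_*$, by \eqref{slope} if $z_*>0$ and because $E_1=\Phi$ at $z=0$. Therefore $|z(t)|$ has a limit $z_+$. The theorem follows with $Q_+=Q[z_+]$ and the phase $\arg z(t)$.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{t:main} the defocusing sign enters only through Lemma \ref{l:waves}, the conditions $(iE_1,E_2)\neq0$ and \eqref{coerc}, and Lemma \ref{l:spec}. So the theorem holds for every focusing standing wave for which these facts can be verified. In Theorem \ref{t:energy} the sign is also needed in \eqref{virial}, and the restriction to $n=3$ comes from the inequality $\Delta^2\Psi<0$.
\end{remark}

\end{document}
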